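\documentclass[11pt,reqno]{amsart}
\usepackage[text={160mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\Car}{{\mathcal C}}

\begin{document}

\title{All Picard numbers in the pencil of quintic surfaces with 85 lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Picard number of every smooth member of the Yu--Zhu pencil of quintic surfaces with $85$ lines. It is $43$ when an explicit elliptic curve has complex multiplication by an order in $\Q(i)$, and $39$ in all other cases. In the second case the lines generate the N\'eron--Severi group over $\Z$. The main step is a $p$-adic proof that a non-isotrivial pencil of elliptic surfaces with $p_g=2$ has empty Noether--Lefschetz locus.
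\end{abstract}
\maketitle

\section{Introduction}

Surfaces are complex unless we say otherwise. The Picard number $\rho$ of a smooth quintic surface in $\P^3$ is at most $h^{1,1}=45$. Sch\"utt \cite{Sch11,Sch15} showed that every value from $1$ to $45$ occurs if one allows rational double points and resolves them. For smooth quintics, Rams--Sch\"utt \cite{RS14} obtained $41$, and Yu--Zhu \cite{YZ26} recently obtained $43$. Their example belongs to the pencil
\begin{equation}\label{eq:pencil}
X_t:\quad (x_3-x_4)(x_1^4-3x_2^4)-6(x_3+x_4)x_1^2x_2^2+x_3x_4(x_4^3-tx_3^3)=0 .
\end{equation}
They prove that for $t\ne0,1$ the surface $X_t$ is smooth with exactly $85$ lines. They also prove that $\rho(X_{-1/8})=43$, and that the lines and four conics generate $\NS(X_{-1/8})$. In a remark they note that $\rho(X_{-1})=39$ and that some further members have Picard number $43$.

Our first result gives the Picard number for every value of the parameter. Put
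$$E_t:\quad y^2=x\bigl(x^2+2(1-t)x+1-t\bigr),\qquad j(E_t)=64(4t-1)^3/t .$$

\begin{theorem}\label{thm:rho}
For every $t\in\C\setminus\{0,1\}$,
$$\rho(X_t)=\begin{cases}43&\text{if $E_t$ is isogenous to $y^2=x^3-x$},\\ 39&\text{otherwise.}\end{cases}$$
In particular, $43$ is the largest Picard number of a smooth member of the pencil.
\end{theorem}

We split the transcendental cohomology of $X_t$ into three pieces. Two of them are isomorphic and are governed by $E_t$. The third comes from the minimal resolution $Y_t$ of the double cover
\begin{equation}\label{eq:Y}
y^2=s(s^3-t)(x^3-1)(x-s)
\end{equation}
of $\P^1\times\P^1$. This elliptic surface is a variant of the quotient that Yu--Zhu use for $t=-1/8$. It has $h^{1,1}=30$, and its symmetries only give $\rho(Y_t)\in\{28,30\}$. The value $30$ would produce a quintic with Picard number $41$ or $45$. Most of the paper is spent on excluding it.

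\begin{theorem}\label{thm:Y}
For every $t\in\C\setminus\{0,1\}$, we have $\rho(Y_t)=28$.
\end{theorem}

For a single surface over a number field, one can bound the Picard number by counting points and by testing whether divisors lift from characteristic $p$ (see \cite{EJ11}, \cite{Sch15}, \cite{YZ26}). Here the degree of $t$ over $\Q$ is unbounded, so we need an obstruction that is uniform in $t$. As in Maulik--Poonen \cite{MP12}, we describe the jumping locus in a residue disc by the vanishing of $p$-adic periods. In our case these are the logarithms of two canonical coordinates in the sense of Deligne \cite{Del81}. Comparing the two modulo $p^2$ gives an explicit rational function over $\F_p$ that must vanish at the reduction of $t$. The primes $7$ and $13$ then leave no possibility. The idea of testing canonical liftings modulo $p^2$ goes back to Dwork--Ogus \cite{DO86}. The proofs of Theorems \ref{thm:rho} and \ref{thm:Y} require no computer.

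Combining Theorem \ref{thm:rho} with the description of $\NS(X_{-1/8})$ in \cite{YZ26}, we also find when the lines generate.

\begin{theorem}\label{thm:NS}
Let $t\in\C\setminus\{0,1\}$. The $85$ lines generate $\NS(X_t)$ over $\Z$ if and only if $E_t$ is not isogenous to $y^2=x^3-x$. For rational $t$, this holds if and only if $t\notin\{-8,-1/8\}$.
\end{theorem}

We do not raise the numerical records of $85$ lines and Picard number $43$. Whether a smooth quintic can have Picard number $44$ or $45$ remains open. By Theorem \ref{thm:rho}, such a surface cannot lie in the pencil \eqref{eq:pencil}.

\section{Ordinary crystals of rank three}\label{sec:crystal}

In this section, we set up the obstruction used to prove Theorem \ref{thm:Y}.

Let $p\ge5$ be a prime. Put $k=\overline{\F}_p$, $W=W(k)$, $K_0=W[1/p]$ and $R=W[[T]]$. Let $\sigma$ be the Frobenius of $W$, and let $\phi$ be a lift of Frobenius to $R$ with $\phi(T)\in TR$. By a \emph{point} we mean an element $T_0\in\overline K_0$ of positive valuation. We write $\Car$ for the Cartier operator. On $k((T))\,dT$ it kills exact forms, fixes logarithmic forms, and satisfies $\Car(\xi^p\eta)=\xi\,\Car(\eta)$.

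Let $H$ be an ordinary Hodge $F$-crystal over $R$ with Hodge numbers $(1,1,1)$. Thus $H$ is free of rank three, with a connection $\nabla$ and a horizontal $\phi$-linear map $\Phi$. It has a full flag $H\supset\Fil^1\supset\Fil^2$ satisfying Griffiths transversality and $\Phi(\Fil^i)\subseteq p^iH$. Its slopes at the closed point are $0,1,2$.

We recall the structure of $H$ from \cite[\S\S1.3--1.4]{Del81}. The slope filtration is opposite to the Hodge filtration and has constant graded pieces. Hence there is a basis $e_0,e_1,e_2$ with $e_i\in\Fil^i$ and
\begin{equation}\label{eq:basis}
\begin{aligned}
\nabla e_0&=0,& \nabla e_1&=\eta_1e_0,& \nabla e_2&=\eta_2e_1,\\
\Phi e_0&=e_0,& \Phi e_1&=p(e_1+\lambda_1e_0),& \Phi e_2&=p^2(e_2+\lambda_2e_1+\mu e_0),
\end{aligned}
\end{equation}
where $\eta_i\in R\,dT$ and $\lambda_i,\mu\in R$. Since $\Phi$ is horizontal,
\begin{equation}\label{eq:horizontal}
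d\lambda_i=p^{-1}\phi^*\eta_i-\eta_i,\qquad d\mu=p^{-1}\lambda_1\phi^*\eta_2-\lambda_2\eta_1 .
\end{equation}
Let $\tau_i\in K_0[[T]]$ be the primitive of $\eta_i$ with $p^{-1}\phi(\tau_i)-\tau_i=\lambda_i$. The \emph{canonical coordinates} $q_i=\exp\tau_i$ lie in $1+(p,T)R$.

Let $e_i^*$ be the dual basis, and twist the dual crystal so that its slopes are $0,1,2$. On the open unit disc, the horizontal sections of slope $1$ of $H$ and of its dual are spanned by
\begin{equation}\label{eq:slopeone}
e_1-\tau_1e_0\qquad\text{and}\qquad e_1^*+\tau_2e_2^* .
\end{equation}

\begin{definition}
A point $T_0$ is \emph{split} if, at $T_0$, the first section in \eqref{eq:slopeone} lies in $\Fil^1$ and the second annihilates $\Fil^2$. Equivalently, $\tau_1(T_0)=\tau_2(T_0)=0$.
\end{definition}

\begin{proposition}\label{prop:split}
Suppose that $\eta_1,\eta_2\in R^\times dT$.
\begin{enumerate}
\item If $(\eta_2/\eta_1)^{p-1}\not\equiv1\bmod (p,T^{p-2})$, then there is at most one split point, and it lies in $pW$.
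\item Let $t=[\bar t\,]+T$, where $[\bar t\,]$ is the Teichm\"uller lift of some $\bar t\in k^\times$, and suppose that $\phi(t)=t^p$. Write $\eta_i\equiv w_i\,dt/t\bmod p$ and $a_i=w_i^{1-p}$. Let $\Delta\in k[[T]]$ and $c\in k^\times$ satisfy
$$d\Delta=c\,(a_2-a_1)\,dt/t,\qquad \Car(\Delta a_1\,dt/t)=0 .$$
If there is a split point in $pW$, then $\Delta$ vanishes at $T=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The hypothesis on $\eta_i$ gives $R=W[[q_i-1]]$ for $i=1,2$. At a split point $T_0$, both $q_i(T_0)$ are roots of unity of $p$-power order. Each generates $K_0(T_0)$ over $K_0$, so their orders are equal.

Suppose this order is not $1$. Then $q_2(T_0)=q_1(T_0)^n$ with $p\nmid n$, and $q_2-q_1^n\in R$ vanishes at all conjugates of $T_0$. There are at least $p-1$ of them, so $q_2\equiv q_1^n\bmod(p,T^{p-1})$ by Weierstrass preparation. Hence $\eta_2\equiv n\eta_1\bmod(p,T^{p-2})$, contrary to the assumption. Therefore $T_0$ is the unique zero of $q_1-1$, which lies in $pW$.

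(2) Put $D=t\,d/dt$ and $h_i=\lambda_i/w_i^p\in k[[T]]$. Modulo $p$, the relations \eqref{eq:horizontal} become
$$Dh_i=1-a_i,\qquad D\bigl(\mu/(w_1w_2)^p\bigr)=h_1-h_2a_1 .$$
Let $\delta=h_1-h_2$. Then $D\delta=a_2-a_1$, so $\Delta-c\delta=\xi^p$ for some $\xi\in k[[T]]$. The identity $\delta a_1=(h_1-h_2a_1)-h_1Dh_1$ shows that $\delta a_1\,dt/t$ is exact. Since $\eta_1$ is logarithmic, $\Car(a_1\,dt/t)=\Car(w_1^{-p}\eta_1)=dt/t$. Thus
$$0=\Car\bigl((\Delta-c\delta)a_1\,dt/t\bigr)=\xi\,dt/t,$$
and $\Delta=c\delta$.

Let $T_0\in pW$ be split, put $t_0=t(T_0)$, and write $t_0^p=\sigma(t_0)(1+p\kappa)$. Regard $\tau_i$ as a function of $t$, and let $\tau_i^\sigma$ be obtained by applying $\sigma$ to its coefficients. Then $\lambda_i(T_0)=p^{-1}\tau_i^\sigma(t_0^p)$ and $\tau_i^\sigma(\sigma(t_0))=0$. Taylor's formula gives $\lambda_i(T_0)\equiv\kappa\,w_i(0)^p\bmod p$. So $h_1(0)$ and $h_2(0)$ both equal the reduction of $\kappa$, and $\delta(0)=0$.
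\end{proof}

\section{A pencil of elliptic surfaces with Picard number 28}

In this section, we prove Theorem \ref{thm:Y}.

\subsection{The surfaces and their periods}
The branch curve of \eqref{eq:Y} has bidegree $(6,4)$. It consists of five vertical lines (including $s=\infty$), three horizontal lines and the diagonal. For $t\ne0,1$ its singularities are $23$ nodes. The double cover formulas give $q(Y_t)=0$, $p_g(Y_t)=2$ and $K_{Y_t}^2=0$, so $b_2(Y_t)=34$. The forms
$$\omega_j=s^j\,ds\wedge dx/y,\qquad j=0,1,$$
are a basis of $H^{2,0}(Y_t)$. The surfaces $Y_t$ form a smooth projective family over $\Z[1/6][t,1/t(t-1)]$. Inverting $s$ and $x$ gives an isomorphism $Y_t\cong Y_{1/t}$, under which $\omega_1$ pulls back to $\sqrt{-t}\,\omega_0$.

Let $\zeta$ be a primitive cube root of unity and put $\gamma(s,x,y)=(\zeta s,\zeta x,\zeta y)$. Then $\gamma^*\omega_j=\zeta^{j+1}\omega_j$. Let $V\subset H^2(Y_t,\Q)$ be the orthogonal complement of the $23$ exceptional curves and the two rulings. It has dimension $9$. Let $V'\subset V$ be the orthogonal complement of the $\gamma$-invariants.

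\begin{lemma}\label{lem:V}
We have $V'_\C=H\oplus H^*$, where $H\ni\omega_1$ and $H^*\ni\omega_0$ are mutually dual eigenspaces of $\gamma$ with Hodge numbers $(1,1,1)$. If $V'$ contains no nonzero algebraic class, then $\rho(Y_t)=28$. Otherwise $\rho(Y_t)=30$.
\end{lemma}

\begin{proof}
On the singular double cover, $\gamma$ has four fixed points, lying over $(s,x)\in\{0,\infty\}^2$. The Lefschetz formula reads $4=4+{\rm tr}(\gamma|V)$. So each cube root of unity is an eigenvalue on $V$ with multiplicity $3$. The transcendental part of $H^2(Y_t,\Q)$ is a $\Q(\zeta)$-subspace of $V'$ of $\Q$-dimension at least $2p_g=4$. Its dimension is therefore $4$ or $6$.
\end{proof}

We call $t\in\C\setminus\{0,1\}$ \emph{exceptional} if $\rho(Y_t)=30$. The set of exceptional parameters is stable under $t\mapsto1/t$ and under ${\rm Aut}(\C)$. As before, $D=t\,d/dt$.

\begin{lemma}\label{lem:PF}
The periods of $\omega_1$ span the solution space of
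\begin{equation}\label{eq:PF}
D^2(D-\tfrac13)-t(D+\tfrac12)^2(D+\tfrac16).
\end{equation}
Up to constants, the Wronskians with respect to $D$ of the periods of $\omega_1$ and of $\omega_0$ are $t^{1/3}(1-t)^{-3/2}$ and $t^{-1/3}(1-t)^{-3/2}$. The cube of the monodromy around $t=0$ acts on $V'$ as $1+N$, where $N^2=0$ and $N$ has rank $2$.
\end{lemma}

\begin{proof}
On the elliptic curve $v^2=x(x^3-1)$, choose a homologically nontrivial loop that avoids $v=0$ and $x=\infty$. Let $I_n$ be the integral of $x^{-3n}dx/v$ over it. Expanding $d(x^{-3n-3}v)$ gives $(n+\frac56)I_{n+1}=(n+\frac13)I_n$.

For small $\epsilon$ and $|t|<\epsilon^3$, the product of this loop with the circle $|s|=\epsilon$ lifts to a $2$-cycle in $Y_t$, on which
$$\omega_1=(1-t/s^3)^{-1/2}(1-s/x)^{-1/2}\,\frac{ds}s\wedge\frac{dx}v .$$
The corresponding period is
$$2\pi i\sum_{n\ge0}\frac{(1/2)_n}{n!}\,\frac{(1/2)_{3n}}{(3n)!}\,I_nt^n=2\pi i\,I_0\cdot{}_3F_2\bigl(\tfrac12,\tfrac12,\tfrac16;1,\tfrac23;t\bigr),$$
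a nonzero solution of \eqref{eq:PF}. No upper parameter is congruent to a lower one modulo $\Z$, so the monodromy of \eqref{eq:PF} is irreducible \cite{BH89}. The periods of $\omega_1$ span a monodromy-invariant space of dimension at most $\dim H=3$. This space is therefore the solution space.

The first Wronskian follows from Abel's formula, and the second from the isomorphism $Y_t\cong Y_{1/t}$. The exponents of \eqref{eq:PF} at $0$ are $0,0,\frac13$. So the cube of the monodromy is unipotent, with Jordan blocks of sizes $2$ and $1$, on each of $H$ and $H^*$.
\end{proof}

\subsection{Degenerate reduction}
For the rest of this section, $p=6m+1$ is $7$ or $13$. We use the notation of Section \ref{sec:crystal} and fix a field isomorphism $\C\cong\overline K_0$. Note that $\zeta\in\Z_p$.

\begin{lemma}\label{lem:unit}
Every exceptional parameter $t_0$ is a $p$-adic unit.
\end{lemma}

\begin{proof}
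Suppose not. After inverting $t_0$, we may assume that it has positive valuation. Choose a finite extension $K/K_0$ that contains a cube root $\theta$ of $t_0$ and over which generators of $\NS(Y_{t_0})$ are defined. Let $\ell\ne p$ be a prime, and let $M\subset H^2(Y_{t_0,\overline K},\Q_\ell)$ be the orthogonal complement of the algebraic classes. It has dimension $4$.

The spaces $V'\otimes\Q_\ell$ form a lisse sheaf on ${\rm Spec}\,W[[t]][1/t]$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the connected finite \'etale covers of this scheme are obtained by adjoining $t^{1/n}$ with $p\nmid n$. So its fundamental group is topologically generated by the monodromy around $t=0$, and ${\rm Gal}(\overline K/K)$ maps onto an open subgroup. By Lemma \ref{lem:PF}, some Galois element acts on $V'\otimes\Q_\ell$ as $1+nN$ with $n\ne0$. It fixes the algebraic classes, so $N$ has rank $2$ on $M$, and its kernel on $M$ equals its image. This image is isotropic, because $N$ is skew and $N^2=0$. Hence every Galois-invariant class in $M$ has square zero.

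We now produce one that does not. Let $U$ be the smooth affine $\mathcal O_K$-scheme
$$y^2=s(s^3-1)(x^3-1)(x-\theta s),\qquad y\ \text{invertible}.$$
After rescaling $s$ and $y$, its generic fibre is open in $Y_{t_0}$. Its special fibre $U_0$ is open in the Kummer surface $Z$ of $E\times E$, where $E$ is the curve $v^2=x(x^3-1)$. Since $j(E)=0$ and $p\equiv1\bmod3$, the curve $E$ is ordinary and $\rho(Z)=20$. So there is a class in $H^2(Z,\Q_\ell)$ that has nonzero square and is orthogonal to all curves. It lifts to $H^2_c(U_0,\Q_\ell)$. Apply the specialization map and extension by zero:
$$H_c^2(U_0,\Q_\ell)\longrightarrow H^2_c(U_{\overline K},\Q_\ell)\longrightarrow H^2(Y_{t_0,\overline K},\Q_\ell).$$
The resulting class is Galois-invariant and has the same nonzero square. Every line bundle on $U_K$ extends to the regular scheme $U$, so the class is orthogonal to all divisors and lies in $M$. This is a contradiction.
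\end{proof}

\subsection{Good reduction}
Fix $\bar t\in k^\times$. We parametrize the values of $t$ that reduce to $\bar t$ by
\begin{equation}\label{eq:disc}
t=[\bar t\,]+T\quad\text{if }\bar t\ne1,\qquad t=(1-T^2)^3\quad\text{if }\bar t=1 .
\end{equation}
We take $\phi(t)=t^p$ in the first case and $\phi(T)=T^p$ in the second.

\begin{lemma}\label{lem:model}
The double covers \eqref{eq:Y} over $R$ have a projective, $\gamma$-equivariant simultaneous minimal resolution $\mathcal Y$. The eigenspaces $H$ and $H^*$ define mutually dual Hodge $F$-crystals over $R$. If $\bar t=1$, then $V'$ contains a nonzero algebraic class at $T=0$.
\end{lemma}

\begin{proof}
If $\bar t\ne1$, it suffices to blow up the $23$ nodes.

Let $\bar t=1$ and put $\theta=1-T^2$. In $\P^1\times\P^1$ over $R$, blow up $(0,0)$, $(\infty,\infty)$ and the $15$ intersections of vertical and horizontal branch lines. The strict transform of the diagonal meets the other branch components transversally along six disjoint sections. Blow these up too. The double cover is now smooth over $R$, except along $T=0$ at one point over each of the points $s=x$, $x^3=1$.

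Near these points put $s=\theta x+(x^3-1)\beta$ and $y=x(x^3-1)y_1$. The equation takes the form
$$(y_1-\theta^2T)(y_1+\theta^2T)=\beta\beta',$$
where $\beta'$ is a unit times $x^3-1$ modulo $T$. So $\beta,\beta'$ are relative local coordinates on the base of the cover. Blow up the closure of the $\gamma$-invariant divisor $s=\theta x$, $y=\theta^2Tx(x^3-1)$. Its ideal is $(\beta,y_1-\theta^2T)$ near the three points and is invertible elsewhere. This gives $\mathcal Y$.

At $T=0$, each of the three points $s=x$, $x^3=1$ gives a $D_4$ singularity in place of three nodes. So $V$ acquires three independent algebraic classes, which $\gamma$ permutes cyclically. Their differences lie in $V'$.

In both cases the closed fibre has $H^1(\mathcal O)=0$. It also has $H^0(\Omega^1)=0$. Indeed, the elliptic fibration given by $s$ has a section, and its $j$-map has degree $6<p$, so its Kodaira--Spencer map is nonzero. A regular $1$-form therefore vanishes on the generic fibre and is a pullback from $\P^1$. Restricting it to the section shows that it is zero. It follows that the Hodge cohomology of $\mathcal Y/R$ is free and that $H^2_{\rm dR}(\mathcal Y/R)$ is a Hodge $F$-crystal (see \cite{Maz73}, \cite{Del81}). The $25$ classes that define $V$ span a lattice whose discriminant is a power of $2$, and $\zeta\in\Z_p$. So $H$ and $H^*$ are direct summands.
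\end{proof}

Up to sign, the Hasse invariant attached to $\omega_j$ is the coefficient of $s^{(j+1)(p-1)}x^{p-1}$ in
$$\bigl(s(s^3-t)(x^3-1)(x-s)\bigr)^{3m}.$$
The coefficient of $x^{p-1}$ in $\bigl((x^3-1)(x-s)\bigr)^{3m}$ is $3(s^3+1)$ for $p=7$ and $2s^6+10s^3+2$ for $p=13$. For $f\in k(t)$, write $f^*(t)=f(1/t)$. The Hasse invariants of $\omega_1$ and $\omega_0$ are then nonzero constant multiples of $g$ and $t^{3m}g^*$, where $g$ is given in the following table. The table also defines $\Delta\in\F_p(t)$, in terms of $z=t+1/t$.
$$
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c|c}
p& g& gg^*&\Delta\\ \hline
7& 1-3t& -3(z-1)&\dfrac{(z-2)^2(z-3)}{z-1}\\
13& 1+9t+2t^2& 2z^2+z+4&\dfrac{(z-2)^4(z^2+7z-2)}{2z^2+z+4}
\end{array}
$$
The zeros of $g$ are simple and differ from $0$, from $1$ and from the zeros of $g^*$. Let $g_m$ be the leading coefficient of $g$, and put
$$a=\frac{t^m(1-t)^{3m}g^*}{g_m\,g^2},\qquad\text{so that } a(0)=1 .$$

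\begin{lemma}\label{lem:Delta}
The following hold in $k(t)$.
\begin{enumerate}
\item At each point of $k^\times$ where $gg^*\neq0$, the function $1-a^*/a$ vanishes to order less than $p-2$. At $t=1$ it vanishes to order at most $1$.
\item $d\Delta=c\,(a-a^*)\,dt/t$ for some $c\in\F_p^\times$.
\item $\Car(a\,dt/t)=\Car(a^*dt/t)=dt/t$ and $\Car(\Delta a^*dt/t)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=t^{5m}(g^*)^3-(-1)^mg^3$, a polynomial of degree $5m$. Then
$$1-\frac{a^*}a=\frac{n}{t^{5m}(g^*)^3},\qquad a-a^*=\frac{(1-t)^{3m}\,n}{g_m\,t^{4m}(gg^*)^2}.$$
For $p=7$, we have $g^3=1-2t-t^2+t^3$ and
$$n=t^2(t+1)(z^2-3z+1),\qquad \frac{d\Delta}{dz}=\frac{2(z-2)(z^2-3z+1)}{(z-1)^2}.$$
For $p=13$, we have $g^3=1+t+2t^2+5t^3+4t^4+4t^5+8t^6$ and
$$n=t^4(t^2-1)(z^4+z^3-z^2+3z-5),\qquad \frac{d\Delta}{dz}=\frac{8(z-2)^3(z^4+z^3-z^2+3z-5)}{(2z^2+z+4)^2}.$$
In the first case $n$ has degree $5$, a simple zero at $-1$, and no zero at $1$. In the second it has degree $10$ and a simple zero at $1$. This proves (1). Since $dz=(t-1/t)\,dt/t$ and $z-2=(1-t)^2/t$, the same formulas prove (2).

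By (2), the forms $a\,dt/t$ and $a^*dt/t$ have the same image under $\Car$. They have no common pole in $k^\times$, so this image is regular there. The first form has a simple pole at $0$ with residue $1$, and the second has a simple pole at $\infty$. Hence the image is $dt/t$.

Likewise $\Delta a\,dt/t$ and $\Delta a^*dt/t$ differ by a multiple of $d(\Delta^2)$ and have no common pole in $k^\times$. The first has a pole of order $2m+1\le p$ at $0$, and the second has one of the same order at $\infty$. Their common image under $\Car$ is thus a constant multiple of $dt/t$. Finally, $\Delta a$ vanishes at $t=1$ to order $7$ if $p=7$, and to order $14$ if $p=13$. As this order is at least $p$, the image vanishes at $t=1$, and so it is zero.
\end{proof}

\begin{proposition}\label{prop:residue}
Let $t_0$ be exceptional, with reduction $\bar t\in k^\times$. Then $\bar t\ne1$ and $\Delta(\bar t)=0$. No other exceptional parameter has the same reduction.
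\end{proposition}

\begin{proof}
Let $T_0$ be a point that corresponds to $t_0$ under \eqref{eq:disc}. By Berthelot--Ogus \cite[\S\S2--3]{BO83} (see also \cite[\S4]{MP12}), evaluation of horizontal sections at $T_0$ identifies the crystalline cohomology of the closed fibre, after extension of scalars, with $H^2_{\rm dR}(Y_{t_0})$. This identification respects the Chern classes of line bundles.

A nonzero algebraic class in $V'$ has nonzero components in both $H$ and $H^*$. So $H$ has a slope equal to $1$. The other two slopes have sum $2$, and the Newton polygon has integral break points, so they are $0,2$ or $1,1$. In the second case neither $H$ nor $H^*$ has slope $0$, and $g(\bar t)=g^*(\bar t)=0$, which is impossible. Hence $H$ is ordinary and $gg^*(\bar t)\ne0$. Algebraic classes lie in $\Fil^1$, so $T_0$ is split. If $\bar t=1$, then $T=0$ is split as well, by Lemma \ref{lem:model}.

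Next we compute the forms $\eta_i=w_i\,dt/t$ of \eqref{eq:basis}, with $w_i\in R[1/T]$. Write $\omega_1=F_1e_2$ and $\omega_0=F_0e_0^*$ with $F_0,F_1\in R^\times$. By \eqref{eq:basis}, the two Wronskians of Lemma \ref{lem:PF} are $F_1^3w_1w_2^2$ and $F_0^3w_1^2w_2$, up to constants. Hence
\begin{equation}\label{eq:w}
w_1=c_1\,t^{-1/3}(1-t)^{-1/2}\frac{F_1}{F_0^2},\qquad w_2=c_2\,t^{1/3}(1-t)^{-1/2}\frac{F_0}{F_1^2}
\end{equation}
with $c_1,c_2\in W$. In both cases of \eqref{eq:disc}, this shows that $\eta_i\in c_iR^\times dT$.

Each $F_j$ is the cup product of $\omega_j$ with a Frobenius-fixed class. Since the Cartier operator is dual to Frobenius, $F_j^{1-p}$ reduces to the Hasse invariant of $\omega_j$. So modulo $p$, and up to $p$-th powers, $F_1$ equals $g$ and $F_0$ equals $t^{3m}g^*$.

If $p$ divided $c_2$, we would have $\nabla\omega_1=(dg/g)\,\omega_1$ in characteristic $p$. This is impossible, because $g$ has a simple zero in $k\setminus\{0,1\}$, where the connection is regular and $\omega_1\ne0$. The same argument with $\omega_0$ applies to $c_1$. Thus $\eta_1,\eta_2\in R^\times dT$.

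Up to $p$-th powers, $t^{1/3}$ equals $t^{-2m}$ and $(1-t)^{-1/2}$ equals $(1-t)^{3m}$. So \eqref{eq:w} gives $w_2\equiv\xi^pa\bmod p$ for some $\xi\in k((T))$. The form $\eta_2$ is fixed by $\Car$, so $\xi\equiv w_2$ by Lemma \ref{lem:Delta}(3). Treating $w_1$ in the same way, we obtain
$$w_1^{1-p}\equiv a^*,\qquad w_2^{1-p}\equiv a\pmod p .$$

By Lemma \ref{lem:Delta}(1), Proposition \ref{prop:split}(1) applies. So $T_0$ is the only split point, and it lies in $pW$. This proves the uniqueness of $t_0$. It also shows that $\bar t\ne1$, since otherwise $T_0=0$ and $t_0=1$. Finally, Lemma \ref{lem:Delta}(2),(3) and Proposition \ref{prop:split}(2) give $\Delta(\bar t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Y}]
Suppose that $t_0$ is exceptional, and first take $p=7$. By Lemma \ref{lem:unit} and Proposition \ref{prop:residue}, reduction maps the set of exceptional parameters injectively to the two solutions of $t+1/t=3$ in $k$. So this set is $\{t_0,1/t_0\}$. It is stable under ${\rm Aut}(\C)$, and therefore $z_0=t_0+1/t_0$ is rational.

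Now take $p=13$. The same two results show that $z_0$ reduces to a root of $z^2+7z-2$ in $\F_{13}$. The discriminant of this polynomial is $57\equiv5$, which is not a square modulo $13$. Hence no parameter is exceptional.
\end{proof}

\section{N\'eron--Severi groups of the quintic surfaces}

In this section, we deduce Theorems \ref{thm:rho} and \ref{thm:NS}.

Let $S$ be a smooth projective surface and $\Sigma$ a set of holomorphic $2$-forms on $S$. We write $\T(\Sigma)$ for the smallest subspace of $H^2(S,\Q)$ whose complexification contains $\Sigma$. The Lefschetz $(1,1)$ theorem gives $\dim\T(H^{2,0}(S))=b_2(S)-\rho(S)$. For a single form $\omega$, $\dim\T(\omega)$ is the dimension of the $\Q$-span of its periods. The number $\dim\T(\Sigma)$ is unchanged by pullback along a dominant rational map of surfaces, because pullback along a surjective morphism is injective on rational cohomology.

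We use the chart $(x_1:x_2:x_3:x_4)=(u:v:1:s)$. There $X_t$ has the equation $f=A-sB+Q=0$, where
$$A=u^4-6u^2v^2-3v^4,\qquad B=u^4+6u^2v^2-3v^4,\qquad Q=s(s^3-t).$$
Put $\Omega=dv\wedge ds/f_u$. The forms $\Omega,s\Omega,u\Omega,v\Omega$ are a basis of $H^{2,0}(X_t)$.

\begin{lemma}\label{lem:sum}
We have $\rho(X_t)=19+\rho(Y_t)-2\dim\T(u\Omega)$.
\end{lemma}

\begin{proof}
The sign changes of $u$ and $v$ act on $\langle\Omega,s\Omega\rangle$, $\langle u\Omega\rangle$ and $\langle v\Omega\rangle$ by three distinct rational characters. Hence
$$\T(H^{2,0}(X_t))=\T(\Omega,s\Omega)\oplus\T(u\Omega)\oplus\T(v\Omega).$$
The automorphism $(u,v)\mapsto(cv,u/c)$, where $c^4=-3$, exchanges the last two summands.

The identity $B^3-A^3=36u^2v^2(u^4+3v^4)^2$ shows that
$$x=A/B,\qquad y=6uv(u^4+3v^4)Q/B^2$$
defines a dominant rational map $X_t\dashrightarrow Y_t$. This map is invariant under $(u,v)\mapsto(-u,-v)$, so it pulls $H^{2,0}(Y_t)$ back to $\langle\Omega,s\Omega\rangle$. The first summand therefore has dimension $34-\rho(Y_t)$. Since $b_2(X_t)=53$, the lemma follows.
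\end{proof}

The form $u\Omega$ descends to a K3 surface of the kind that Kond\=o \cite{Kon07} attaches to eight points of $\P^1$. We compute its periods directly.

\begin{lemma}\label{lem:E}
The dimension of $\T(u\Omega)$ is $2$ if $E_t$ is isogenous to $y^2=x^3-x$, and $4$ otherwise.
\end{lemma}

\begin{proof}
Put $w=(1-s)u^2-3(1+s)v^2$. Then
$$4u\Omega=dv\wedge ds/w,\qquad w^2=12(1+s+s^2)v^4-(1-s)Q .$$
On a finite cover of the $s$-line, choose functions $\lambda,\mu$ with $\mu^2=12(1+s+s^2)\lambda^4=(1-s)Q$. The substitution $v=\lambda\xi$, $w=\mu\eta$ turns the equation into that of the elliptic curve $E_0:\eta^2=\xi^4-1$. It turns the form into $(d\xi/\eta)\wedge(\lambda\,ds/\mu)$.

A suitable constant multiple $r$ of $\mu/(\lambda s)$ satisfies $r^4=s^3+t/s^3-1-t$. With $q=s^3-t/s^3$, we get a map to the genus three curve
$$C:\quad q^2=r^8+2(1+t)r^4+(1-t)^2 .$$
Since $4r^3dr=3q\,ds/s$, the form $\lambda\,ds/\mu$ is a constant multiple of $\alpha=r^2dr/q$. So $\dim\T(u\Omega)$ is the dimension of the $\Q$-span of the periods of $(d\xi/\eta)\wedge\alpha$ on $E_0\times C$.

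Let $\kappa^2=1-t$. The formula $(a,b)=(r+\kappa/r,\,q/r^2)$ defines a map $\pi$ from $C$ to the curve
$$E':\quad b^2=a^4-4\kappa a^2+4 .$$
Through $(x,y)=(a^2,ab)$, this curve is isogenous to $y^2=x(x^2-4\kappa x+4)$, which is isomorphic to $E_t$. Let $\iota(r,q)=(ir,q)$. Then
$$\pi^*(da/b)=\alpha-\kappa\,dr/q,\qquad i\,(\pi\iota)^*(da/b)=\alpha+\kappa\,dr/q .$$
These forms are independent, so $(\pi,\pi\iota)$ maps $H_1(C,\Q)$ onto $H_1(E',\Q)^2$. Let $\Lambda\subset\C$ be the $\Q$-span of the periods of $da/b$. Adding the two formulas shows that the periods of $\alpha$ span $\Lambda+i\Lambda$.

The periods of $d\xi/\eta$ span a line over $\Q(i)$. Hence $\dim\T(u\Omega)=\dim_\Q(\Lambda+i\Lambda)$. This is $2$ if $i\Lambda=\Lambda$, that is, if $E'$ is isogenous to $\C/\Z[i]$. It is $4$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rho}]
Theorem \ref{thm:Y} and Lemma \ref{lem:sum} give $\rho(X_t)=47-2\dim\T(u\Omega)$. Now apply Lemma \ref{lem:E}.
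\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NS}]
Let $S_t\subseteq\NS(X_t)$ be the lattice spanned by the lines. We use three facts from \cite[Theorems 1.1 and 1.3, Section 3]{YZ26}: each $X_t$ has exactly $85$ lines, $S_{-1/8}$ has rank $39$, and $\NS(X_{-1/8})/S_{-1/8}$ is generated by four conics. This quotient has rank $4$, so it is free. Thus $S_{-1/8}$ is primitive in $H^2(X_{-1/8},\Z)$.

A line on a smooth quintic has normal bundle of degree $-3$. So the relative scheme of lines over $\C\setminus\{0,1\}$ is finite with reduced fibres. The fibres have constant length, so it is \'etale, and the lattices $S_t$ form a local system. Hence $S_t$ is primitive of rank $39$ for every $t$. It equals $\NS(X_t)$ exactly when $\rho(X_t)=39$, and Theorem \ref{thm:rho} gives the first assertion.

The orders of class number one in $\Q(i)$ are $\Z[i]$ and $\Z[2i]$, with $j$-invariants $1728$ and $66^3$. We have
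\begin{align*}
64(4t-1)^3-1728\,t&=64(t-1)(8t+1)^2,\\
64(4t-1)^3-66^3\,t&=8(t+8)(512t^2-4480t-1).
\end{align*}
The last quadratic has discriminant $2\cdot3168^2$, so it has no rational root. This proves the second assertion.
\end{proof}

\end{document}
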